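# Quantum operations on conformal nets: a direct proof from locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bischoff, Del Vecchio and Giorgetti proved that every irreducible conformal subnet is the fixed-point net of its quantum operations. For discrete inclusions they showed that these operations form a compact hypergroup, whose closed subhypergroups classify both the intermediate nets and the intermediate subfactors. Their proof of the discrete case rests on two earlier papers on local discrete subfactors. We prove the same theorems directly on the net, without Q-systems, canonical endomorphisms, the subfactor Fourier transform or α-induction.

## 1. Introduction

### Definitions

Let $(\mathcal A,U,\Omega)$ be a diffeomorphism covariant local net on $S^1$, acting on a separable Hilbert space $H$. Write $\omega$ for the vacuum state and $\mathrm{Vir}$ for the Virasoro subnet.

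A conformal subnet $\mathcal B$ is an isotonous, Möbius covariant family of von Neumann subalgebras $\mathcal B(J)\subset\mathcal A(J)$. It is *irreducible* if $\mathcal B(J)'\cap\mathcal A(J)=\mathbb C$. It is *discrete* if, in addition, its representation $\iota$ on $H$ is a direct sum of irreducible representations of finite index (equivalently, of finite statistical dimension).

Let $\mathrm{UCP}(\mathcal A)$ be the set of families $\phi=(\phi_J)$ of unital completely positive (ucp) maps $\mathcal A(J)\to\mathcal A(J)$ that are compatible with inclusions, are Möbius covariant, preserve $\omega$ and fix $\mathrm{Vir}$ pointwise. Preservation of $\omega$ makes each $\phi_J$ normal and faithful. The topology is that of pointwise ultraweak convergence. The set $\mathrm{QuOp}(\mathcal A)$ of *quantum operations* consists of the extreme points. Put
$$S_{\mathcal B}=\{\phi\in \mathrm{UCP}(\mathcal A):\phi|_{\mathcal B}=\mathrm{id}\},\qquad K_{\mathcal B}=S_{\mathcal B}\cap \mathrm{QuOp}(\mathcal A).$$
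We write $\mathcal A^X$ for the fixed points of $X\subset\mathrm{UCP}(\mathcal A)$, and $E_{\mathcal B}$ for the vacuum-preserving expectation onto $\mathcal B$. The adjoint $\phi^\sharp$ is defined by $\omega(x\phi(y))=\omega(\phi^\sharp(x)y)$.

As in [BDG3], a *compact hypergroup* is a compact Hausdorff space $K$ with an identity element, a continuous involution $\sharp$ and a biaffine convolution on the probability measures $\mathrm{Prob}(K)$, such that:

* $\mathrm{Prob}(K)$ is a monoid with involution;
* $(x,y)\mapsto\delta_x*\delta_y$ is jointly continuous;
* there is a *Haar measure*, that is, a probability measure $\mu$ of full support with
$$\int f(x*y)g(x)\,d\mu(x)=\int f(x)g(x*y^\sharp)\,d\mu(x)\tag{H}$$
for all $f,g\in C(K)$ and $y\in K$, and likewise with $y$ and $y^\sharp$ on the left. Here $f(x*y)=\int f\,d(\delta_x*\delta_y)$.

A *closed subhypergroup* is a closed subset that is a compact hypergroup under the same operations.

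**Theorem.** *Let $\mathcal B\subset\mathcal A$ be an irreducible conformal subnet.*

**(a)** *$\mathcal A^{K_{\mathcal B}}=\mathcal B$. In particular, $\mathcal A^{\mathrm{QuOp}(\mathcal A)}=\mathrm{Vir}$.*

*Suppose also that $\mathcal B$ is discrete, and fix an interval $I$.*

**(b)** *The map $\phi\mapsto\phi_I$ is an affine homeomorphism from $S_{\mathcal B}$ onto the set of normal ucp maps of $\mathcal A(I)$ that fix $\mathcal B(I)$ pointwise.*

**(c)** *The map $\mathcal C\mapsto\mathcal C(I)$ is a bijection from the conformal nets between $\mathcal B$ and $\mathcal A$ to the von Neumann algebras between $\mathcal B(I)$ and $\mathcal A(I)$.*

**(d)** *$K_{\mathcal B}$ is compact, and the barycentre map $\mathrm{Prob}(K_{\mathcal B})\to S_{\mathcal B}$ is an affine homeomorphism. Composition and $\sharp$ make $K_{\mathcal B}$ a compact hypergroup, whose unique Haar measure has barycentre $E_{\mathcal B}$. It is finite if the inclusion has finite index.*

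**(e)** *The maps $\mathcal C\mapsto K_{\mathcal C}$ and $X\mapsto\mathcal A^X$ are mutually inverse bijections between intermediate conformal nets and closed subhypergroups of $K_{\mathcal B}$.*

### Previous work

The theorem is due to Bischoff, Del Vecchio and Giorgetti [BDG3]. Part (a) is their first main result, and (c) and (e) together are their second. Part (b) is worded in [BDG3] without "normal"; Section 8 shows that normality is needed there. For finite index, (c) goes back to Longo [Lo2], and (d) and (e) to Bischoff [Bi]. Recent related work treats hypergroups for chiral algebras [GR] and bimodule channels by means of Q-systems [JY].

The only proof I know for general discrete inclusions is that of [BDG3], which imports two substantial results.

* The duality theorem of [BDG1] identifies bimodular ucp maps with states on a commutative C\*-algebra. It uses generalized Q-systems and the subfactor Fourier transform.
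* The Galois correspondence of [BDG2] extends α-induction to infinite index and proves that each intermediate inclusion $Q\subset\mathcal A(I)$ is again discrete and local.

### What is new

The new contribution is the proof of (b)–(e). Three short arguments replace those two papers.

1. **Intermediate algebras are modular invariant**, because two modular operators commute (Lemma 3). This avoids the theory of Izumi–Longo–Popa [ILP].
2. **Extreme maps are multiplicative on coefficients**, because locality shows that a certain perturbation of $\phi$ is dominated by a multiple of $\phi$ (Lemma 4). Stone–Weierstrass then gives the simplex.
3. **The Haar measure has full support**, by an average over $n$ disjoint intervals (Lemma 6). This treats all intermediate nets at once, so we never need to show that they are discrete.

We also obtain that every nonempty closed subset of $K_{\mathcal B}$ that is stable under convolution is automatically a subhypergroup.

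Part (a) already has a short proof in [BDG3], which I reproduce in condensed form. Charged fields and their multiplicity bound are classical [LRe, ILP], and our coefficient functions are the trigonometric polynomials of [BDG1]. Lemma 6 is modelled on the computation of the statistics parameter in [DHR]. It plays the role of the amenability of unitarily braided categories [LRo]. No result of [Bi, BDG1, BDG2, BDG3, ILP] is used.

## 2. Standard facts, and part (a)

Besides textbook facts about ucp maps, we use the following.

**(F1) Nets and modular theory.** The Reeh–Schlieder property, Haag duality, factoriality and the Bisognano–Wichmann theorem hold for $\mathcal A$ on $H$ and for $\mathcal B$ on $H_{\mathcal B}=\overline{\mathcal B(J)\Omega}$ [GL, §1]. A subalgebra admits an $\omega$-preserving expectation if and only if it is modular invariant, and then its modular operator is the restriction of the ambient one [Ta]. An irreducible subfactor has at most one normal expectation [CD]. An $\omega$-preserving ucp map that commutes with the modular group has a ucp adjoint [AC, Prop. 6.1].

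**(F2) Diffeomorphisms.** The subnet $\mathrm{Vir}$ is irreducible [Ca, Prop. 3.7], and all $U(\gamma)$ lie in $\bigvee_J\mathrm{Vir}(J)$. Every conformal subnet is covariant under all $U(\gamma)$ [We1, Thm. 6.2.29].

**(F3) Charges** [DHR; GL, §2]. Fix $I$ and put $N=\mathcal B(I)$. For an interval $L$ with $\bar L\subset I$, a *charge in $L$* is a finite-index representation $\rho$ of $\mathcal B$ on $H_{\mathcal B}$ that is the identity on $\mathcal B(L')$. It restricts to an endomorphism of $N$.

* Every finite-index representation is equivalent to a charge in any prescribed $L$. Equivalent charges differ by a unitary of $N$.
* Charges in $L$ are closed under composition. Charges in intervals with disjoint closures commute on $N$.
* A charge $\rho$ has a conjugate $\bar\rho$ in any prescribed $L$. There are $R,\bar R\in N$ with $Rn=\rho\bar\rho(n)R$ and $\bar Rn=\bar\rho\rho(n)\bar R$ for $n\in N$, and $\rho(\bar R^*)R=1$.

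**(F4) Local intertwiners are global** [GL, Thm. 2.3]. An operator that intertwines two finite-index representations on $\mathcal B(I)$ and on $\mathcal B(I')$ intertwines them on every $\mathcal B(J)$. The covariance and positivity of energy assumed in [GL] are automatic for diffeomorphism covariant nets [DFK, We2].

**(F5) The Pimsner–Popa inequality** [PP, Lo1]. A finite-index subfactor has a normal expectation $\varepsilon$ and a constant $C$ with $z\le C\varepsilon(z)$ for all $z\ge0$.

### The operators $V_\phi$

For $\phi\in\mathrm{UCP}(\mathcal A)$, the Schwarz inequality shows that
$$V_\phi x\Omega=\phi_J(x)\Omega\qquad(x\in\mathcal A(J))$$
defines a contraction. It is independent of $J$ by compatibility and Reeh–Schlieder. It determines $\phi$ and commutes with the Möbius group.

The conditions defining $\mathrm{UCP}(\mathcal A)$ are closed, so this set is compact by Tychonoff's theorem. Hence $\phi\mapsto V_\phi$ is a homeomorphism onto its image in the weak operator topology. In particular, $\mathrm{UCP}(\mathcal A)$ is metrizable.

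By (F1) the adjoints $\phi_J^\sharp$ exist, and they are all implemented by $V_\phi^*$. A map $\phi$ fixes $\mathcal B$ exactly when $V_\phi$ fixes every vector of $H_{\mathcal B}$. Now a contraction and its adjoint have the same fixed vectors, and unit vectors are extreme in the unit ball of $H$. So $S_{\mathcal B}$ is a closed face, stable under composition and under the continuous involution $\sharp$. By Krein–Milman,
$$K_{\mathcal B}=\mathrm{Extr}\,S_{\mathcal B},\qquad S_{\mathcal B}=\overline{\mathrm{conv}}\,K_{\mathcal B}.\tag{1}$$

If $\phi_J(x)=x$, then $\phi_J(x^*x)-x^*x$ is positive and has vacuum expectation zero, so it vanishes. By polarization the fixed points form a von Neumann algebra. Thus every $\mathcal A^X$ is a conformal subnet containing $\mathrm{Vir}$.

**Proof of (a).** The expectation $E_{\mathcal B}$ exists by (F1) and is implemented by the projection onto $H_{\mathcal B}$. We check that it fixes $\mathrm{Vir}$.

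Let $\gamma$ be a diffeomorphism localized in $J$. The unitary $u=U(\gamma)\in\mathcal A(J)$ normalizes $\mathcal B(J)$, so $u^*E_{\mathcal B}(u)$ commutes with $\mathcal B(J)$. It is therefore a scalar $\lambda$, and idempotence gives $\lambda\in\{0,1\}$. But $\lambda=\|E_{\mathcal B}(u)\Omega\|$ is continuous in $\gamma$, and the diffeomorphisms localized in $J$ form a connected group. So $\lambda=1$.

Hence $E_{\mathcal B}\in S_{\mathcal B}$. By (1), an element fixed by $K_{\mathcal B}$ is fixed by $E_{\mathcal B}$, and so lies in $\mathcal B$. ∎

We also record that
$$\phi E_{\mathcal B}=E_{\mathcal B}=E_{\mathcal B}\phi\qquad(\phi\in S_{\mathcal B}).\tag{2}$$
The first equality is clear, and the second follows by applying $\sharp$.

## 3. Charged fields, and part (b)

From now on $\mathcal B$ is discrete. Write $M=\mathcal A(I)$, $N=\mathcal B(I)$, $S=S_{\mathcal B}$ and $K=K_{\mathcal B}$. Applying (F4) to each pair of summands of $\iota$, as in [Ca, Prop. 3.3], gives
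$$\mathcal B(I)\vee\mathcal B(I')=\bigvee_J\mathcal B(J)\ \ni\ U(g)\qquad(g\in\mathrm{PSL}(2,\mathbb R)).\tag{3}$$

The space of *fields* of a charge $\rho$ is
$$F_\rho=\{\psi\in M:\psi n=\rho(n)\psi\text{ for all }n\in N\}.$$
It is a Hilbert space with inner product $a^*b\in N'\cap M=\mathbb C$, and $F_\rho F_\sigma\subset F_{\rho\sigma}$. For $\psi\in F_\rho$, (F3) gives
$$\bar\psi:=\psi^*R\in F_{\bar\rho},\qquad \bar R^*\bar\psi=\psi^*.\tag{4}$$
If $\psi_1,\dots,\psi_m\in F_\rho$ are orthonormal, then $\sum\psi_i\psi_i^*\le1$. So
$$m\le\|\bar R\|^2\sum_i\bar\psi_i^*\bar\psi_i\le\|\bar R\|^2\|R\|^2,$$
and $F_\rho$ is finite-dimensional.

**Lemma 1.** *Let $\rho$ be a charge in $L$. Then $F_\rho\subset\mathcal A(L)$, and $\psi\mapsto W_\psi=\psi^*|_{H_{\mathcal B}}$ is a bijection from $F_\rho$ onto the intertwiners from $\rho$ to $\iota$.*

*Proof.* The operator $W_\psi$ intertwines on $\mathcal B(I)$ by definition, and on $\mathcal B(I')$ by locality. By (F4), applied to each summand of $\iota$, it is an intertwiner. It determines $\psi$ because $\Omega$ is separating. It remains to write any intertwiner $W$ as $W_\psi$ with $\psi\in F_\rho\cap\mathcal A(L)$.

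For $y\in\mathcal A(L')$, the operator $W^*yW$ on $H_{\mathcal B}$ commutes with $\rho(\mathcal B(L))$. Let $\varepsilon:\rho(\mathcal B(L))'\to\mathcal B(L')$ be given by (F5). Then $y\mapsto\varepsilon(W^*yW)$ is a normal positive $\mathcal B(L')$-bimodule map into $\mathcal B(L')$. By uniqueness of the expectation it equals $\kappa E_{\mathcal B}$ for a scalar $\kappa$. Therefore
$$\|yW\Omega\|^2\le C\kappa\,\omega(y^*y)=C\kappa\|y\Omega\|^2 .$$

So $y\Omega\mapsto yW\Omega$ extends to a bounded operator $\psi^*\in\mathcal A(L')'=\mathcal A(L)$. It agrees with $W$ on $\mathcal B(L')\Omega$, hence on $H_{\mathcal B}$. For $n\in N$ we get $n\psi^*\Omega=W\rho(n)\Omega=\psi^*\rho(n)\Omega$. Since $\Omega$ is separating, $\psi\in F_\rho$. ∎

By discreteness, $H$ is thus an orthogonal sum of subspaces $\psi^*H_{\mathcal B}$, where each $\psi$ is an isometric field of an irreducible charge.

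**Lemma 2.** *Every normal ucp map $\phi:M\to M$ that fixes $N$ pointwise extends to an element of $S$.*

*Proof.* By uniqueness of the expectation, $E_{\mathcal B}\phi=E_{\mathcal B}$ on $M$. So $\phi$ preserves $\omega$ and is implemented by a contraction $V$. Since $\phi$ is $N$-bimodular, it preserves every $F_\rho$, and
$$VW_\psi=W_{\phi(\psi)}.\tag{5}$$
Thus $V$ carries intertwiners to intertwiners. Their ranges span a dense subspace of $H$, so $V$ commutes with every $\mathcal B(J)$. By (3) it commutes with every $U(g)$.

Consequently all the maps $\phi_{gI}=\mathrm{Ad}\,U(g)\circ\phi\circ\mathrm{Ad}\,U(g)^*$ are implemented by the same operator $V$. They are therefore well defined and compatible, and they form an element of $S$. ∎

**Proof of (b).** The map $\phi\mapsto\phi_I$ is continuous on a compact space. It is injective by covariance and surjective by Lemma 2. ∎

We now drop the interval from the notation $\phi_J$.

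## 4. Intermediate algebras, and part (c)

**Lemma 3.** *Every von Neumann algebra $Q$ with $N\subset Q\subset M$ is invariant under the modular group of $(M,\Omega)$.*

*Proof.* The space $H_Q=\overline{Q\Omega}=\overline{\mathrm{span}}\,QH_{\mathcal B}$ is invariant under $\mathcal B(I)$, and by locality under $\mathcal B(I')$. By (3) and Bisognano–Wichmann, it reduces the modular operator $\Delta$ of $M$. We work on $H_Q$, and let $\Delta_Q$ be the modular operator of $(Q,\Omega)$. Since $E_{\mathcal B}$ restricts to an expectation $Q\to N$, both $\Delta_Q^{it}$ and $\Delta^{it}$ restrict to $\Delta_N^{it}$ on $H_{\mathcal B}$.

Let $b$ lie in $\mathcal B(I)$ or in $\mathcal B(I')$. The operators $\Delta_Q^{it}b\Delta_Q^{-it}$ and $\Delta^{it}b\Delta^{-it}$ then agree on $\Omega$. They both lie in $Q$, or both in its commutant on $H_Q$. So they are equal.

Hence $\Delta^{-it}\Delta_Q^{it}$ commutes with $\mathcal B(I)\vee\mathcal B(I')$, which contains every $\Delta^{is}$ by (3). It follows that $\Delta_Q$ and $\Delta$ commute strongly.

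The Tomita operator of $Q$ is a restriction of that of $M$. So $\|\Delta_Q^{1/2}\xi\|=\|\Delta^{1/2}\xi\|$ for $\xi$ in the domain of $\Delta_Q^{1/2}$. Each bounded spectral subspace of $\Delta_Q$ reduces both operators, and there they have the same quadratic form. Thus $\Delta_Q=\Delta$ on $H_Q$. For $x\in Q$ we obtain $\sigma^M_t(x)\Omega=\sigma_t^Q(x)\Omega$, and so $\sigma_t^M(x)\in Q$. ∎

**Proof of (c).** By Lemma 3 and (F1) there is a normal expectation of $M$ onto $Q$. By Lemma 2 it extends to some $\phi\in S$. The net $\mathcal C=\mathcal A^{\{\phi\}}$ is intermediate, and $\mathcal C(I)=Q$. By covariance, $\mathcal C(I)$ determines $\mathcal C$. ∎

## 5. Extreme maps are multiplicative on coefficients

For $a,b\in F_\rho$, define the *coefficient*
$$f_{a,b}(\phi)=a^*\phi(b)\in\mathbb C .$$
It is a continuous affine function on $S$.

**Lemma 4.** *If $\phi\in K$, $a,b\in F_\rho$ and $x\in M$, then*
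$$a^*\phi(bx)=f_{a,b}(\phi)\,\phi(x).\tag{6}$$

*Proof.* For $z\in\mathbb C$, form the columns $\mathbf a=(1,\bar za)^T$ and $\mathbf b=(1,b)^T$. Applying $\phi$ entrywise to matrices, put
$$\Phi(x)=\mathbf a^*\phi(\mathbf bx\mathbf b^*)\mathbf a=\phi(x)+z\,a^*\phi(bx)+\bar z\,\phi(xb^*)a+|z|^2a^*\phi(bxb^*)a .$$
This map is normal, completely positive and $N$-bimodular. In particular $\Phi(1)$ is a scalar. By Lemma 2, $\Phi$ is a nonnegative multiple of an element of $S$.

Let $\rho$ be a charge in $L$, and choose an interval $J\subset I$ disjoint from $L$. By Lemma 1 and locality, the entries of $\mathbf a$ and $\mathbf b$ commute with $\mathcal A(J)$. The matrix $D=\|\mathbf b\|^2 1-\mathbf b\mathbf b^*$ is positive, and its entries also commute with $\mathcal A(J)$. Put $C=\|\mathbf a\|^2\|\mathbf b\|^2$. Since $\phi$ preserves $\mathcal A(J)$ and $\mathbf a^*\mathbf a$ is a scalar,
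$$C\phi(x)-\Phi(x)=\mathbf a^*\phi\big(D^{1/2}(x\otimes1_2)D^{1/2}\big)\mathbf a\qquad(x\in\mathcal A(J)).$$

So $C\phi-\Phi$ is completely positive on $\mathcal A(J)$. By the covariance of $\phi$ and $\Phi$, it is completely positive on $M$. Thus $C\phi=\Phi+(C\phi-\Phi)$ is a sum of nonnegative multiples of elements of $S$. Extremality gives $\Phi=\Phi(1)\phi$. Comparing the coefficients of $z$ yields (6). ∎

Taking $x=d$ in (6) and multiplying on the left by $c^*$, we get
$$f_{a,b}\,f_{c,d}=f_{ac,bd}\quad\text{on }K\qquad(a,b\in F_\rho,\ c,d\in F_\sigma).\tag{7}$$

**Proposition 5.** *The set $K$ is compact, the coefficients span a dense subspace of $C(K)$, and the barycentre map $\mathrm{Prob}(K)\to S$ is an affine homeomorphism.*

*Proof.* Let $T$ be the span of the coefficients. It contains $1$, and it separates the points of $S$ by (5). It is closed under complex conjugation: by (4), $\overline{f_{a,b}(\phi)}=\bar R^*\phi(\bar b)a$ is a linear functional of $\phi(\bar b)\in F_{\bar\rho}$, and hence is a coefficient. By (7) and continuity, the restriction of $T$ to the closure $\overline K$ is an algebra. By Stone–Weierstrass it is dense in $C(\overline K)$.

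The barycentre of a measure determines its integrals against $T$. So the barycentre map $\mathrm{Prob}(\overline K)\to S$ is injective. It is also continuous and affine, and it is onto by (1). It therefore sends Dirac measures to extreme points, which gives $\overline K=K$. ∎

Write $\mu_\phi$ for the measure with barycentre $\phi$. We extend each $h\in C(K)$ to the continuous affine function $h(\phi)=\int h\,d\mu_\phi$ on $S$. This extension preserves positivity and the supremum norm.

For an intermediate net $\mathcal C$, the set $K_{\mathcal C}=K\cap S_{\mathcal C}$ is closed. By (1), the elements of $S_{\mathcal C}$ are exactly the barycentres of measures on $K_{\mathcal C}$.

## 6. The expectation has full support

**Lemma 6.** *Let $\rho$ be an irreducible charge and $\psi\in F_\rho$ an isometry. There are an isometry $\bar\psi\in F_{\bar\rho}$ and elements $c_n\in N$ such that*
$$c_n\psi^n\bar\psi^n=1,\qquad\limsup_n\|c_n\|^{1/n}\le1 .$$

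*Proof.* Let $\bar\rho$ be a conjugate charge in $L_0$. By (4), $\bar\psi=\psi^*R$ is nonzero. Rescale $R$ so that $\bar\psi$ is an isometry.

Given $n$, choose intervals $L_1,\dots,L_n$ so that $L_0,L_1,\dots,L_n$ have disjoint closures in $I$ and occur in this order. Choose unitaries $u_k\in N$ such that $\rho_k=\mathrm{Ad}\,u_k\circ\rho$ is a charge in $L_k$. Put
$$\psi_k=u_k\psi\in F_{\rho_k},\qquad R_k=u_kR\in F_{\rho_k\bar\rho},\qquad\text{so that }\psi_k^*R_k=\bar\psi .$$
By Lemma 1, the operators $\bar\psi,\psi_1,\dots,\psi_n$ are localized in disjoint intervals. So are $R_k$ and $\psi_l$ when $k<l$.

*Claim: $\|R_l^*R_k\|=1$ for $k\ne l$.* We may assume $k<l$. Since $\bar\rho$, $\rho_k$ and $\rho_l$ commute, $R_l^*R_k$ intertwines $\rho_l$ with $\rho_k$. By irreducibility and (F4), it equals $\lambda u_ku_l^*$ for a scalar $\lambda$. Locality now gives
$$\lambda=\psi_k^*R_l^*R_k\psi_l=\psi_k^*(R_l^*\psi_l)R_k=\psi_k^*\bar\psi^*R_k=\bar\psi^*\psi_k^*R_k=1 ,$$
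which proves the claim.

Moving the $u_j$ to the left through the fields, we find unitaries $v,v_k\in N$ with
$$\psi_1\cdots\psi_n=v\psi^n,\qquad\prod_{j\ne k}\psi_j=v_k\psi^{n-1}.$$
Since $R_k^*\psi_k\bar\psi=1$ and the fields commute, $R_k^*v\psi^n\bar\psi=v_k\psi^{n-1}$ for each $k$. Average over $k$ by setting $b_n=\frac1n\sum_kv_k^*R_k^*v\in N$. Then
$$b_n\psi^n\bar\psi=\psi^{n-1},\qquad \|b_n\|^2\le\frac1{n^2}\sum_{k,l}\|R_k^*R_l\|\le1+\frac{\|R\|^2}{n}.$$
Take $c_n=b_1b_2\cdots b_n$. ∎

**Proposition 7.** *For every intermediate net $\mathcal C$, the support of $\mu_{E_{\mathcal C}}$ is $K_{\mathcal C}$.*

*Proof.* Write $E=E_{\mathcal C}$, $\mu=\mu_E$ and $\Sigma=\operatorname{supp}\mu\subset K_{\mathcal C}$.

*Step 1: some $\phi_0\in\Sigma$ satisfies $\phi_0^\sharp\phi_0=\mathrm{id}$.* Let $Y$ be a finite set of isometric fields of irreducible charges. Put $\Psi_n=\prod_{\psi\in Y}\psi^n\bar\psi^n$, in some fixed order. Multiplying the elements given by Lemma 6 in the reverse order, we get $d_n\in N$ with $d_n\Psi_n=1$ and $\limsup\|d_n\|^{1/n}\le1$.

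Then $d_nE(\Psi_n)=1$. Moreover $\Psi_n^*E(\Psi_n)$ is a scalar, so it equals its own expectation $E(\Psi_n)^*E(\Psi_n)$. Using (7) and $|f_{\bar\psi,\bar\psi}|\le1$, we obtain
$$\|d_n\|^{-2}\le\|E(\Psi_n)\|^2=\int f_{\Psi_n,\Psi_n}\,d\mu\le\max_{\Sigma}\prod_{\psi\in Y}|f_{\psi,\psi}|^n .$$
Take $n$-th roots and let $n\to\infty$. Since $|f_{\psi,\psi}|\le1$, some point of $\Sigma$ has $|f_{\psi,\psi}|=1$ for all $\psi\in Y$. By compactness, a single $\phi_0\in\Sigma$ has this property for every $Y$.

By the equality case of Cauchy–Schwarz in $F_\rho$, the map $\phi_0$ multiplies each such $\psi$ by a phase. By (5), $V_{\phi_0}$ acts by a phase on each summand of $\iota$. So it is unitary, and $\phi_0^\sharp\phi_0=\mathrm{id}$.

*Step 2: $\Sigma=K_{\mathcal C}$.* Let $0\le h\in C(K)$ vanish on $\Sigma$, and let $\chi\in K_{\mathcal C}$. By (2),
$$\int h(\chi\phi_0^\sharp\phi)\,d\mu(\phi)=h(\chi\phi_0^\sharp E)=h(E)=0 .$$
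The integrand is continuous and nonnegative, so it vanishes at $\phi=\phi_0$. Thus $h(\chi)=0$ for every such $h$, and so $\chi\in\Sigma$. ∎

## 7. The hypergroup and the Galois correspondence

**Proof of (d).** We prove the hypergroup axioms for every $K_{\mathcal C}$ with $\mathcal C$ intermediate. Define $\mu_\phi*\mu_\chi=\mu_{\phi\chi}$. By Proposition 5, $\mathrm{Prob}(K_{\mathcal C})\cong S_{\mathcal C}$ is a monoid with involution, with unit $\delta_{\mathrm{id}}$.

*Joint continuity.* If $(e_i)$ is an orthonormal basis of $F_\rho$, then
$$f_{a,b}(\phi\chi)=\sum_if_{a,e_i}(\phi)f_{e_i,b}(\chi).$$
This finite sum is jointly continuous. By density, so is $h(\phi\chi)$ for every $h\in C(K)$.

*The Haar measure.* Put $E=E_{\mathcal C}$ and $\mu=\mu_E$. This measure has full support in $K_{\mathcal C}$ by Proposition 7. For $\chi\in S_{\mathcal C}$ and $x,y\in M$,
$$E(\chi(x)y)=E(x\chi^\sharp(y)).$$
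To see this, multiply on the left by an element of $\mathcal C(I)$ and apply $\omega$.

Let $f=f_{a,b}$ and $g=f_{c,d}$. By (6), $f(\phi)\overline{g(\phi)}=a^*\phi(bd^*)c$ for $\phi\in K$. Also $f(\phi\chi)=f_{a,\chi(b)}(\phi)$, and similarly for $g$. Hence
$$\int f(\phi\chi)\overline{g(\phi)}\,d\mu(\phi)=a^*E\big(\chi(b)d^*\big)c=a^*E\big(b\,\chi^\sharp(d)^*\big)c=\int f(\phi)\overline{g(\phi\chi^\sharp)}\,d\mu(\phi).$$
By density this is (H). The left-hand version follows by applying $\sharp$, which preserves $\mu$.

*Uniqueness.* Let $\Phi$ be the barycentre of any Haar measure on $K_{\mathcal C}$. Taking $g=1$ in (H) gives $\Phi\chi=\Phi$ for all $\chi\in K_{\mathcal C}$. So $\Phi=\Phi E=E$ by (1) and (2).

*Finite index.* If $\iota$ has finitely many summands, its commutant is finite-dimensional. This commutant contains every $V_\phi$. So $\mathrm{Prob}(K)$ is finite-dimensional, and $K$ is finite. ∎

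**Proof of (e).** We have just shown that each $K_{\mathcal C}$ is a closed subhypergroup, and $\mathcal A^{K_{\mathcal C}}=\mathcal C$ by (a).

Conversely, let $X\subset K$ be any nonempty closed set that is stable under convolution. Put $\mathcal C=\mathcal A^X$, so that $X\subset K_{\mathcal C}$. The compact convex set
$$S_X=\overline{\mathrm{conv}}\,X=\{\phi\in S:\mu_\phi(X)=1\}$$
is stable under composition.

Choose a dense sequence $(\phi_j)_{j\ge1}$ in $X$, and put $\chi=\sum_j2^{-j}\phi_j\in S_X$. By strict convexity of Hilbert space, a vector fixed by $V_\chi$ is fixed by every $V_{\phi_j}$, and hence by $V_\phi$ for every $\phi\in X$. By the mean ergodic theorem, the Cesàro means of the powers of $\chi$ converge to some $\Phi\in S_X$, and $V_\Phi$ is the projection onto these vectors.

So $\Phi$ takes its values in $\mathcal C$, and $\Phi=E_{\mathcal C}\Phi=E_{\mathcal C}$ by (2). Proposition 7 now gives
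$$K_{\mathcal C}=\operatorname{supp}\mu_{E_{\mathcal C}}\subset X .$$
Hence $X=K_{\mathcal C}$. This completes the proof of the theorem. ∎

## 8. Normality is needed in (b)

This section is not used above. It shows that (b) fails for non-normal maps. The other parts of the theorem are unaffected, since elements of $\mathrm{UCP}(\mathcal A)$ are always normal.

Let $\mathcal B$ be the $U(1)$-current subnet of a rank-one even lattice net [BMT], and put $E=E_{\mathcal B}$. This inclusion is discrete, and $N$ is the injective type $\mathrm{III}_1$ factor. There is a unitary $w\in M$ normalizing $N$, with $E(w^j)=0$ for $j\ne0$. Every automorphism of $N$ is approximately inner [KST]. So there are unitaries $v_k\in Nw$ with $\mathrm{Ad}\,v_k|_N\to\mathrm{id}$, pointwise in norm on the separable space $N_*$.

Let $A\subset\mathbb T$ be an arc of normalized length $2^{-m}$, and let $q=1_A(v_k)$. For $n\in N$,
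$$E(qnq)=\sum_j|\widehat{1_A}(j)|^2\,v_k^{-j}nv_k^j .$$
As $k\to\infty$, this map tends to $2^{-m}\mathrm{id}_N$ in the same topology. A diagonal choice therefore gives projections $q_m$ with $E(q_m)=2^{-m}$ such that the ucp maps $2^mE(q_m\,\cdot\,q_m)$ converge to the identity on $N$. Let $\theta$ be a pointwise ultraweak cluster point of these maps on $M$. It is ucp and fixes $N$.

Put $s_r=\sum_{m=3}^rq_m$ and $y=\sup_r s_r(1+s_r)^{-1}$. By operator monotonicity, $y\ge q_m/2$ for all $m\ge3$, so $\theta(y)\ge\frac12$. But $\omega(y)\le\sum_{m\ge3}2^{-m}=\frac14$. Thus $\theta$ does not preserve $\omega$, and it does not extend to an element of $S$.
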